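\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\hat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\TE}{\mathcal{TE}}
\newcommand{\AV}{\mathcal{AV}2}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Bounded Geometry and Uniform Contraction]{Bounded Geometry and Uniform Contraction for Some Transcendental Entire and Meromorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider post-singularly finite topological maps modeled on the entire functions $Pe^Q$, with $P$ and $Q$ polynomials, or on the meromorphic functions with two asymptotic values and no critical points. Chen, Jiang and Keen proved that such a map is combinatorially equivalent to a holomorphic one exactly when it has bounded geometry and satisfies a compactness condition, and they removed the second condition for two families. We give a short proof that bounded geometry alone is the criterion for every map in both classes. It rests on a direct estimate for the push-forward of a quadratic differential, obtained from Koebe's theorems and the triangle inequality.
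\end{abstract}
\maketitle

\section{Introduction}

Thurston's characterization of rational maps \cite{DH} decides whether a post-critically finite branched covering $f$ of the sphere has a holomorphic realization by iterating a self-map $\sigma_f$ of a Teichm\"uller space. One half of the proof shows that an orbit of $\sigma_f$ converges if the marked points stay a definite distance apart along it, a property called \emph{bounded geometry}. The other half traces the failure of this property to a topological obstruction. The first half requires $\sigma_f$ to contract uniformly along the orbit. In finite degree this comes from the fact that a punctured sphere has only finitely many coverings of a given degree. No such finiteness is available for transcendental maps.

Following a scheme of Jiang \cite{Ji}, Chen, Jiang and Keen \cite{CJK} studied the first half for two classes of infinite degree. The class $\TE_{p,q}$ is modeled on the family $\E_{p,q}$ of functions $Pe^Q$ with $\deg P=p\ge0$ and $\deg Q=q\ge1$. The class $\AV$ is modeled on the family $\M_2$ of functions $M(e^{\beta z})$ with $M$ a M\"obius transformation and $\beta\neq0$. They showed that a post-singularly finite map in either class is realized if and only if it has bounded geometry and the holomorphic maps produced by the iteration stay in a compact set \cite[Theorem 1]{CJK}. By following a winding number through the iteration, they then deduced compactness from bounded geometry for certain maps in $\TE_{p,1}$ \cite[Theorem 2]{CJK} and for $\AV$ (\cite[Theorem 3]{CJK} and \cite{CJK2}).

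We give a single argument, with no compactness step, that yields all three theorems and removes the compactness hypothesis in general.

\begin{theorem}\label{main}
Let $f$ be a post-singularly finite map in $\TE_{p,q}$, with $p\ge0$ and $q\ge1$, or in $\AV$. Then $f$ is combinatorially equivalent to a function in $\E_{p,q}$, respectively $\M_2$, if and only if it has bounded geometry. In that case any two realizations are affinely conjugate, and every orbit of $\sigma_f$ converges to the unique fixed point of $\sigma_f$.
\end{theorem}

The theorem follows from an estimate in which no dynamics appears. Call a subset of $\hC$ \emph{$b$-separated} if its distinct points are at spherical distance at least $b$. For a finite set $X\subset\hC$, let $\Q(X)$ be the space of meromorphic quadratic differentials on $\hC$ whose poles are simple and lie in $X$, with the norm $\|\omega\|=\int|\omega|$.

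\begin{theorem}\label{contract}
For every $m\ge4$ and $0<b\le1$ there is a constant $\theta=\theta(m,b)<1$ with the following property. Let $X$ and $Y$ be $b$-separated sets of $m$ points with $0\in X$. Let $g:\C\to\hC$ be a transcendental meromorphic function that omits a point of $Y$, is a covering over $\hC\setminus Y$, and maps $X\cap\C$ into $Y$. Then
\[
\|g_*\omega\|\le\theta\|\omega\|\qquad\text{for all }\omega\in\Q(X).
\]
\end{theorem}

The idea is to put the omitted value at infinity and compare two rates of decay. Since $g_*\omega$ has at most a simple pole there, its mass on $\{|w|>e^t\}$ is $O(e^{-t})$. By Koebe's theorems, the mass of $\omega$ on the preimage of this set decays no faster than a power of $t$. For one large value of $t$ the difference is a definite amount of mass, which must have been lost to cancellation. As $\theta$ does not depend on $g$, there is no need to bound parameters, to find a topological constraint, or to take limits of maps or differentials.

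The passage from uniform contraction to a fixed point is that of \cite{DH,Ji,CJK}. Strict contraction at each point, and hence uniform contraction on compact subsets of Teichm\"uller space, is known for transcendental entire maps \cite{MPR,vS}. Theorem~\ref{contract} gives uniformity over compact subsets of \emph{moduli} space. Measuring the mass lost under a transcendental push-forward goes back to Hubbard, Schleicher and Shishikura \cite{HSS}. The use of Koebe's theorems in logarithmic coordinates is due to Eremenko and Lyubich \cite{EL}. Area estimates for tracts are related to push-forwards in \cite{ER} and to Thurston iteration in \cite{Bo}, and a different comparison of polynomial with exponential rates appears in \cite{vSreal}.

We prove nothing about the second half of Thurston's argument. Obstruction criteria are known for exponential maps \cite{HSS}, for compositions of maps $\int e^{Q}$ \cite{Sh}, and for certain maps with four post-singular points \cite{Pr}; a meromorphic extension has been announced in \cite{Sc}. In a recent preprint, van Strien \cite{vS} obtains the Levy cycle criterion for all entire maps. These deeper results offer another route to cases of Theorem~\ref{main}, but a much longer one. For instance, \cite{HSS} develops limit models for quadratic differentials, and \cite{vS} uses a Wolff--Denjoy theorem, measured foliations and a limiting measure. None of them is used here.

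In \S\ref{classes} we define the two classes and identify their holomorphic members. In \S\S\ref{comb}--\ref{bg} we recall combinatorial equivalence, the Thurston iteration and bounded geometry, and in \S\ref{nec} we prove necessity. The new argument is in \S\ref{unif}, where Theorem~\ref{contract} is proved. In \S\ref{suff} we deduce sufficiency, and in \S\ref{comp} we recover the statements of \cite{CJK} in their original form.

\section{The Spaces $\TE_{p,q}$ and $\AV$}\label{classes}

We identify $S^2=\R^2\cup\{\infty\}$ with $\hC$ and write $\C^*=\C\setminus\{0\}$. All homeomorphisms, coverings and charts preserve orientation.

\begin{definition}\label{defTE}
For $p\ge0$ and $q\ge1$, the space $\TE_{p,q}$ consists of the maps $f:\R^2\to\R^2$ that have the form $z\mapsto z^d$ in suitable local charts at each point and satisfy:
\begin{itemize}
\item[(i)] $f$ has $p$ zeros and $p+q-1$ branch points, counted with multiplicity;
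\item[(ii)] each $v\in\R^2\setminus\{0\}$ is the center of a disk $D$ such that, on every component of $f^{-1}(D)$, the map $f$ is topologically equivalent to some $z^d:\D\to\D$, with $v$ corresponding to $0$.
\end{itemize}
The singular set $S_f$ consists of $0$, $\infty$ and the images of the branch points.
\end{definition}

Condition (ii) says that $f$ is a branched covering with no finite asymptotic value other than $0$. The definition in \cite{CJK} also describes the preimage of a system of rays, which we do not need.

\begin{definition}
The space $\AV$ consists of the universal coverings $f:\R^2\to S^2\setminus S_f$, where $S_f$ has two points. We translate so that $0\in S_f$.
\end{definition}

In both cases $f$ is a covering over $S^2\setminus S_f$ and omits a point of $S_f$. The next lemma is classical. We include a proof, using a completeness argument from minimal surface theory \cite[\S9]{Os}.

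\begin{lemma}\label{model}
Let $f\in\TE_{p,q}$ or $f\in\AV$, and let $\phi:S^2\to\hC$ be a homeomorphism fixing $0$ and $\infty$. There is a homeomorphism $\psi:\R^2\to\C$, unique up to post-composition with an affine map, such that $g=\phi\circ f\circ\psi^{-1}$ is holomorphic. Moreover $g\in\E_{p,q}$, respectively $g\in\M_2$.
\end{lemma}

\begin{proof}
Pull back the complex structure by $\phi\circ f$ and uniformize. This gives $\psi:\R^2\to U$, with $U=\C$ or $U=\D$, such that $g$ is holomorphic on $U$, and $\psi$ is unique up to an automorphism of $U$. If $f\in\AV$, uniqueness of the universal covering gives $U=\C$ and $g\in\M_2$.

Let $f\in\TE_{p,q}$. By (i), $g'/g=re^h$, where $h$ is holomorphic on $U$ and $r$ is a rational function whose finite zeros and poles lie in $U$. Choose $N\ge0$ so that $r(z)/z^N$ is bounded outside a compact subset of $U$, and put
\[
F(z)=\int_0^z\zeta^Ne^{h(\zeta)}\,d\zeta .
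\]
Let $\gamma$ be a path leaving every compact subset of $U$. If $F\circ\gamma$ had finite length, then $\log g$ would converge along $\gamma$, so $g$ would have a limit in $\C^*$ along $\gamma$, contrary to (ii). Since $F$ has no critical value in $\C^*$, it follows that every segment in $\C^*$ lifts under $F$ from every preimage of its initial point. Thus $F:U\setminus F^{-1}(0)\to\C^*$ is a connected covering.

This covering is not universal, because a small loop about $0$ has an image with winding number $N+1$. So its degree is finite and its domain is conformally $\C^*$. Hence $U=\C$, $F$ is a polynomial, and $h$ is constant. Write $g=Pe^Q$ with $\deg P=p$ and $Q$ entire. Then $Q'=g'/g-P'/P$ is rational, so $Q$ is a polynomial. Counting the zeros of $P'+PQ'$ gives $\deg Q=q$.
\end{proof}

\section{Combinatorial Equivalence}\label{comb}

The \emph{post-singular set} $P_f$ is the union of $\{\infty\}$ and the forward orbits of the points of $S_f$, where an orbit stops if it reaches $\infty$. From now on $f$ is \emph{post-singularly finite}, that is, $m=\#P_f<\infty$. If $S_f$ has only two points, then both are omitted (for $\TE_{p,q}$, by (i)), and $f(0)$ is a third point of $P_f$. So $m\ge3$, and after a linear conjugation we may assume that $0,1,\infty\in P_f$.

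\begin{definition}
The map $f$ is \emph{combinatorially equivalent} to a meromorphic function $g$ if there are homeomorphisms $\phi,\psi:S^2\to\hC$, fixing $\infty$ and isotopic rel $P_f$, with $\phi\circ f=g\circ\psi$ on $\R^2$. We call $g$ a \emph{realization} of $f$.
\end{definition}

A realization is post-singularly finite, with post-singular set $\phi(P_f)$. The equivalences that we construct also fix $0$, as required in \cite{CJK}.

\section{Teichm\"uller Space $T_f$ and the Induced Map $\sigma_f$}\label{teich}

Let $T_f$ be the set of homeomorphisms $\phi:S^2\to\hC$ fixing $0,1,\infty$, modulo isotopy rel $P_f$. For $\tau=[\phi]$ put $P_\tau=\phi(P_f)$. For $\|\mu\|_\infty<1$, let $w^\mu$ be the quasiconformal map with Beltrami coefficient $\mu$ that fixes $0,1,\infty$. We use the following standard facts \cite{Hu}, which hold for every $\tau=[\phi]$.
\begin{itemize}
\item[(T1)] $T_f$ is a connected complex manifold of dimension $m-3$. The map $\mu\mapsto[w^\mu\circ\phi]$ is a holomorphic split submersion from the open unit ball of $L^\infty$ onto $T_f$.
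\item[(T2)] Its derivative at $\mu=0$ and the pairing $\int\mu\,\omega$ identify the cotangent space at $\tau$ with $\Q(P_\tau)$.
\item[(T3)] The Teichm\"uller distance $d_T(\tau,\tau')$ is the infimum of $\frac12\log K$ over the $K$-quasiconformal maps $w^\mu$ with $\tau'=[w^\mu\circ\phi]$. It is complete, and it is the path metric of the norm dual to $\|\cdot\|$.
\end{itemize}

Given $\tau=[\phi]$, normalize the map $\psi$ of Lemma~\ref{model} to fix $0,1,\infty$, and set
\[
\sigma(\tau)=\sigma_f(\tau)=[\psi],\qquad g_\tau=\phi\circ f\circ\psi^{-1}.
\]
An isotopy rel $P_f$ lifts under $f$ to an isotopy rel $f^{-1}(P_f)\cup\{\infty\}\supset P_f$, so both objects depend only on $\tau$. The function $g_\tau$ is transcendental, omits a point of $P_\tau$, is a covering over $\hC\setminus P_\tau$, and maps $P_{\sigma(\tau)}\cap\C$ into $P_\tau$.

Suppose that $X,Y$ are finite and that $g:\C\to\hC$ is meromorphic, is a covering over $\hC\setminus Y$, and maps $X\cap\C$ into $Y$. On a disk disjoint from $Y$, the \emph{push-forward} of $\omega\in\Q(X)$ is $g_*\omega=\sum_\xi\xi^*\omega$, where $\xi$ runs over the inverse branches of $g$. The terms are holomorphic and the series converges in $L^1$, so its sum is holomorphic. The triangle inequality gives
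\begin{equation}\label{tri}
\int_E|g_*\omega|\le\int_{g^{-1}(E)}|\omega|\qquad\text{for every measurable }E\subset\hC .
\end{equation}
In particular $g_*\omega$ is integrable, so $g_*\omega\in\Q(Y)$ and $\|g_*\omega\|\le\|\omega\|$.

\begin{lemma}\label{deriv}
The map $\sigma$ is holomorphic, and its coderivative at $\tau$ is $(g_\tau)_*:\Q(P_{\sigma(\tau)})\to\Q(P_\tau)$. In particular, $\sigma$ does not increase the length of any path.
\end{lemma}

\begin{proof}
Write $g=g_\tau$ and $g^*\mu=(\mu\circ g)\,\overline{g'}/g'$. The map $w^\mu\circ g\circ(w^{g^*\mu})^{-1}$ is holomorphic, so
\begin{equation}\label{lift}
\sigma([w^\mu\circ\phi])=[w^{g^*\mu}\circ\psi].
\end{equation}
Since $\mu\mapsto g^*\mu$ is a linear isometry, $\sigma$ is holomorphic by (T1). Changing variables on each sheet gives $\int(g^*\mu)\,\omega=\int\mu\,(g_*\omega)$. Now apply (T2) and (T3).
\end{proof}

\begin{lemma}\label{fixed}
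Up to affine conjugation, the realizations of $f$ are exactly the functions $g_\tau$ with $\sigma(\tau)=\tau$.
\end{lemma}

\begin{proof}
If $\sigma(\tau)=\tau$, then $\phi$ and $\psi$ are isotopic rel $P_f$, so $g_\tau$ is a realization. Conversely, let $\phi\circ f=g\circ\psi$ be an equivalence, and choose an affine map $M$ such that $M\circ\phi$, and hence also $M\circ\psi$, fixes $0$ and $1$. Then $\tau=[M\circ\phi]$ is fixed by $\sigma$ and $g_\tau=M\circ g\circ M^{-1}$.
\end{proof}

\section{Bounded Geometry}\label{bg}

We use the spherical (chordal) distance and the spherical area
\[
d(z,w)=\frac{|z-w|}{\sqrt{1+|z|^2}\sqrt{1+|w|^2}},\qquad
dA=\frac{dx\,dy}{\pi(1+|z|^2)^2},
\]
with $d(z,\infty)=(1+|z|^2)^{-1/2}$. Both are invariant under rotations of the sphere. We have $d\le1$ and $A(\hC)=1$, and a disk of radius $r\le1$ has area $r^2$.

\begin{definition}
The map $f$ has \emph{bounded geometry} if there are $\tau_0\in T_f$ and $b>0$ such that, with $\tau_n=\sigma^n(\tau_0)$, all the sets $P_{\tau_n}$ are $b$-separated.
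\end{definition}

This is the spherical version of the definition in \cite{CJK}. By Mumford's compactness theorem it agrees with the version stated there in terms of closed geodesics.

\begin{lemma}\label{spread}
For $b,L>0$ there is $b'>0$ such that, if $P_\tau$ is $b$-separated and $d_T(\tau,\tau')\le L$, then $P_{\tau'}$ is $b'$-separated.
\end{lemma}

\begin{proof}
By (T3), $P_\tau$ is the image of $P_{\tau'}$ under an $e^{2L+1}$-quasiconformal map fixing $0,1,\infty$. These maps form an equicontinuous family.
\end{proof}

\section{The Proof of Necessity}\label{nec}

If $f$ has a realization, then $\sigma$ has a fixed point $\tau_0$ by Lemma~\ref{fixed}. The sets $P_{\tau_n}$ all coincide, so $f$ has bounded geometry.

\section{Uniform Contraction}\label{unif}

We need two elementary lemmas. The first compares the mass of a quadratic differential with area.

\begin{lemma}\label{mass}
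There is a constant $C=C(m,b)$ such that, if $X$ is a $b$-separated set of $m\ge4$ points, $\omega\in\Q(X)$ and $E\subset\hC$ is measurable, then
\[
C^{-1}A(E)^m\,\|\omega\|\le\int_E|\omega|\le C\,A(E)^{1/2}\,\|\omega\| .
\]
\end{lemma}

\begin{proof}
Assume $\omega\ne0$ and put $a=A(E)$. The divisor of $\omega$ is $z_1+\dots+z_{m-4}-\sum_{x\in X}x$, where the $z_j$ may repeat or belong to $X$. Rotate the sphere so that none of these points is $\infty$. Then $\omega$ is a constant multiple of $\prod_j(z-z_j)\prod_x(z-x)^{-1}dz^2$, and therefore
\[
|\omega|=\kappa\,\frac{\prod_j d(z,z_j)}{\prod_{x\in X}d(z,x)}\,dA
\]
for some $\kappa>0$.

Every point of $X$ except one nearest to $z$ is at distance at least $b/2$ from $z$. So the density is at most $\kappa(2/b)^{m-1}\sum_x1/d(z,x)$. Among sets of area $a$, the integral of $1/d(\cdot,x)$ is largest on the disk about $x$, where it equals $2\sqrt a$.

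The density is also at least $\kappa\prod_jd(z,z_j)$. Removing from $E$ the disks of radius $(a/2m)^{1/2}$ about the $z_j$ leaves area at least $a/2$, and on what remains the density is at least $\kappa(a/2m)^{(m-4)/2}$. Together these bounds give
\[
\kappa\Big(\frac a{2m}\Big)^m\le\int_E|\omega|\le2m\Big(\frac2b\Big)^{m-1}\kappa\sqrt a .
\]
The case $E=\hC$ shows that $\kappa/\|\omega\|$ lies between two positive constants depending only on $m$ and $b$.
\end{proof}

The second lemma says that logarithmic tracts lose area slowly.

\begin{lemma}\label{tract}
Let $g$ be a transcendental entire function that is a covering over $\{R<|w|<\infty\}$, and suppose $|g(0)|\le R$. Put $V_t=\{z:|g(z)|>Re^t\}$. Then
\[
A(V_t)\ge t^{-24}A(V_1)\qquad\text{for all }t\ge1 .
\]
\end{lemma}

\begin{proof}
Each component $V$ of $V_0$ covers the punctured disk $\{R<|w|<\infty\}$. If the degree were finite, $V$ would be conformally a punctured disk, and the puncture would correspond to a point of $\hC$ at which $g$ has a pole. This is impossible for a transcendental entire function. So the covering is universal, and there is a conformal map $\xi:\{\re\zeta>0\}\to V$ with $g(\xi(\zeta))=Re^\zeta$. Note that $\xi$ omits $0$.

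Let $x=\re\zeta$. On the disk of radius $x$ about $\zeta$, the inequality $|a_2|\le2$ and the Koebe one-quarter theorem give
\[
\Big|\frac{\xi''(\zeta)}{\xi'(\zeta)}\Big|\le\frac4x,\qquad
\Big|\frac{\xi'(\zeta)}{\xi(\zeta)}\Big|\le\frac4x .
\]
The spherical Jacobian $J=|\xi'|^2/\big(\pi(1+|\xi|^2)^2\big)$ therefore satisfies
\[
|\partial_x\log J|\le2\Big|\frac{\xi''}{\xi'}\Big|+\frac{4|\xi||\xi'|}{1+|\xi|^2}\le\frac{24}x .
\]
For $x\ge1$ it follows that
\[
J(\zeta+t-1)\ge\Big(\frac x{x+t-1}\Big)^{24}J(\zeta)\ge t^{-24}J(\zeta).
\]
Integrating over $\{\re\zeta>1\}$ gives $A(V\cap V_t)\ge t^{-24}A(V\cap V_1)$. Now sum over the components $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contract}]
Post-composing $g$ with a rotation, we may assume that the omitted point of $Y$ is $\infty$, so that $g$ is entire. The other points of $Y$, among them $g(0)$, then have modulus less than $R=1/b$. Thus Lemma~\ref{tract} applies. Put $U_t=\{|w|>Re^t\}$, so that
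\[
V_t=g^{-1}(U_t),\qquad A(U_t)=\frac1{1+R^2e^{2t}}\le e^{-2t}.
\]

Let $\|\omega\|=1$. We may assume that $\|g_*\omega\|\ge\frac12$. Applying Lemma~\ref{mass} to both $g_*\omega\in\Q(Y)$ and $\omega\in\Q(X)$, and using \eqref{tri}, we get
\[
\frac{A(U_1)^m}{2C}\le\int_{U_1}|g_*\omega|\le\int_{V_1}|\omega|\le C\,A(V_1)^{1/2}.
\]
Hence $A(V_1)\ge a$ for a constant $a=a(m,b)>0$. For $t\ge1$, Lemmas~\ref{mass} and~\ref{tract} now give
\[
\int_{V_t}|\omega|\ge C^{-1}a^mt^{-24m},\qquad\int_{U_t}|g_*\omega|\le Ce^{-t}.
\]
Applying \eqref{tri} to the complement of $U_t$, we conclude that
\[
\|g_*\omega\|\le\int_{U_t}|g_*\omega|+\int_{\C\setminus V_t}|\omega|
\le1+Ce^{-t}-C^{-1}a^mt^{-24m}.
\]
Fix $t=t(m,b)$ so large that the right side is less than $1$, and let $\theta$ be the larger of that number and $\frac12$.
\end{proof}

\section{The Proof of Sufficiency}\label{suff}

Suppose that $f$ has bounded geometry, with orbit $\tau_n=\sigma^n(\tau_0)$ and constant $b$. If $m=3$, then $T_f$ is a single point and Lemma~\ref{fixed} finishes the proof. Assume $m\ge4$.

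Let $\tau\in T_f$, and join $\tau_0$ to $\tau$ by a smooth path $\ell$ of length $L$. By Lemma~\ref{deriv}, the path $\ell_n=\sigma^n\circ\ell$, which starts at $\tau_n$, has length at most $L$. By Lemma~\ref{spread} there is one $b'>0$ such that $P_{\tau'}$ is $b'$-separated for every point $\tau'$ of every $\ell_n$.

If $\tau'$ lies on $\ell_n$, then $\sigma(\tau')$ lies on $\ell_{n+1}$. So Theorem~\ref{contract} applies to $g_{\tau'}$, with $X=P_{\sigma(\tau')}$ and $Y=P_{\tau'}$. By Lemma~\ref{deriv}, the derivative of $\sigma$ has norm at most $\theta=\theta(m,b')<1$ along all the paths $\ell_n$. Therefore
\begin{equation}\label{geom}
d_T(\tau_n,\sigma^n(\tau))\le\theta^nL\qquad(n\ge0).
\end{equation}

Taking $\tau=\tau_1$ shows that $(\tau_n)$ is a Cauchy sequence. Its limit $\tau_*$ is a fixed point of $\sigma$. For arbitrary $\tau$, \eqref{geom} then gives $\sigma^n(\tau)\to\tau_*$, so there is no other fixed point. By Lemma~\ref{fixed}, $g_{\tau_*}$ realizes $f$ and every realization is affinely conjugate to it. By Lemma~\ref{model}, it belongs to $\E_{p,q}$, respectively $\M_2$. This completes the proof of Theorem~\ref{main}. \qed

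\section{Compactness and the Special Families}\label{comp}

The \emph{compactness condition} of \cite{CJK} asks that the functions $g_{\tau_n}$ lie in a compact subset of $\E_{p,q}$ or $\M_2$. It holds trivially along the constant orbit used in \S\ref{nec}. In fact it holds along every orbit.

\begin{corollary}\label{cor}
If $f$ has bounded geometry, then $g_{\tau_n}\to g_{\tau_*}$ for every choice of $\tau_0$. In particular, $f$ satisfies the compactness condition.
\end{corollary}

\begin{proof}
Write $\tau_*=[\phi]$, $g=g_{\tau_*}$ and $g_n=g_{\tau_n}$. Since $\tau_n\to\tau_*$, we have $\tau_n=[w^{\mu_n}\circ\phi]$ with $\|\mu_n\|_\infty\to0$. By \eqref{lift},
\[
g_n=w^{\mu_n}\circ g\circ(w^{g^*\mu_n})^{-1},
\]
which tends to $g$ locally uniformly. The parameters converge as well. If $g_n=P_ne^{Q_n}$ with $Q_n(0)=0$, the zeros of $P_n$ converge, and hence so do $Q_n'=g_n'/g_n-P_n'/P_n$ and $P_n=g_ne^{-Q_n}$. If $g_n\in\M_2$ omits $0$ and $\lambda_n$, then $\lambda_n$ converges, and hence so does $g_n/(1-g_n/\lambda_n)=a_ne^{\beta_nz}$.
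\end{proof}

Theorem~\ref{main} and Corollary~\ref{cor} contain \cite[Theorem 1]{CJK}. Since $M(e^{\beta z})$ has constant Schwarzian derivative $-\beta^2/2$, the case $f\in\AV$ of Theorem~\ref{main} is \cite[Theorem 3]{CJK}.

Finally, the maps $f\in\TE_{p,1}$ of \cite[Theorem 2]{CJK} have a zero of order $p$ at $0$ and one further branch point $c$, normalized by $f(c)=1$. The realization $g_{\tau_*}$ inherits these properties, so it is
\[
\alpha z^pe^{\lambda z},\qquad\alpha=(-\lambda/p)^pe^p,
\]
which is the normal form of \cite[\S2]{CJK}. An equivalence with any function of this form must fix $0$ and the non-zero critical value $1$, so the function is unique. No assumption on the periodicity of $c$ or $f(c)$ is needed.

\begin{thebibliography}{CJK2}

\bibitem[Bo]{Bo} K. Bogdanov, \emph{On convergence of Thurston's iteration for entire functions with an infinite set of marked points}, arXiv:2412.20137.

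\bibitem[CJK]{CJK} T. Chen, Y. Jiang and L. Keen, \emph{Bounded geometry and characterization of some transcendental entire and meromorphic maps}, arXiv:1602.08637.

\bibitem[CJK2]{CJK2} T. Chen, Y. Jiang and L. Keen, \emph{Bounded geometry and families of meromorphic functions with two asymptotic values}, arXiv:1112.2557.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[ER]{ER} A. Epstein and L. Rempe-Gillen, \emph{On invariance of order and the area property for finite-type entire functions}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 573--599.

\bibitem[EL]{EL} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[Hu]{Hu} J. H. Hubbard, \emph{Teichm\"uller Theory and Applications to Geometry, Topology, and Dynamics}, Vol. 1, Matrix Editions, 2006.

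\bibitem[HSS]{HSS} J. Hubbard, D. Schleicher and M. Shishikura, \emph{Exponential Thurston maps and limits of quadratic differentials}, J. Amer. Math. Soc. \textbf{22} (2009), 77--117.

\bibitem[Ji]{Ji} Y. Jiang, \emph{A framework towards understanding the characterization of holomorphic dynamics}, in Frontiers in Complex Dynamics, Princeton University Press, 2014.

\bibitem[MPR]{MPR} M. Mukundan, N. Prochorov and B. Reinke, \emph{Dynamical approximations of postsingularly finite entire maps}, preprint, 2023.

\bibitem[Os]{Os} R. Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

\bibitem[Pr]{Pr} N. Prochorov, \emph{Finite and infinite degree Thurston maps with a small postsingular set}, arXiv:2410.01146.

\bibitem[Sc]{Sc} D. Schleicher, \emph{A topological characterization of postsingularly finite meromorphic functions} (joint work with S. Shemyakov), lecture, Toulouse, June 2025.

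\bibitem[Sh]{Sh} S. Shemyakov, \emph{A topological characterization of certain postsingularly finite entire functions}, Ph.D. thesis, Aix-Marseille Universit\'e, 2022.

\bibitem[vS1]{vSreal} S. van Strien, \emph{Thurston algorithm for real entire maps: existence and uniqueness}, arXiv:2611.07818.

\bibitem[vS2]{vS} S. van Strien, \emph{The Thurston algorithm for general entire maps on the complex plane: Existence and uniqueness}, arXiv:2611.27925.

\end{thebibliography}

\end{document}
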